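# Künneth formulas for the second and third homology of current Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express $H_2(L\otimes A)$ through invariants of the two factors for every Lie algebra $L$ and every commutative associative algebra $A$, with or without unit, over every field. We also compute $H_3(L\otimes A)$ for every perfect $L$ and every unital $A$ in characteristic different from 2 and 3.

## 1. Results

Let $k$ be a field, $L$ a Lie algebra and $A$ a commutative associative algebra, of any dimensions. The current algebra $\mathfrak g=L\otimes A$ has bracket $[x\otimes a,y\otimes b]=[x,y]\otimes ab$. We work with homology; cohomology is its dual.

### 1.1. What was known

Extending Kassel [K1], Zusmanovich [Z1, Theorem 1.3] computed $H^2(\mathfrak g)$ for a class of perfect Lie algebras with one-dimensional root spaces, with $A$ unital and $\operatorname{char}k\ne2,3$. General $L$ was then studied by Haddi [H] and Zusmanovich [Z2].

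The best general result is due to Neeb and Wagemann [NW]. It treats arbitrary $L$, for **unital $A$ and $\operatorname{char}k\neq2$**. Cornulier [Co] recast it homologically and showed that the formula of [Z2] is false in general. Beyond this, I know of the following.

* For non-unital $A$ and $\operatorname{char}k\ne2,3$, the cocycles are described in [Z3, Theorem 1]. That description implies the formula of [Z2], so it also fails in general.
* In characteristic 2, particular algebras have been treated, such as Chevalley algebras [vdK] and the three-dimensional simple algebra [GZ]. The general case is left open in [GZ, §2].
* In degree 3, Cathelineau [Ca] treated split simple $L$ in characteristic 0. The Loday–Quillen–Tsygan theorem [Lo] covers stable matrix algebras.

Theorem A removes both remaining hypotheses in degree 2. Theorem B gives degree 3 for all perfect Lie algebras, and so for all algebras covered by [Z1, Theorem 1.3]. The isomorphisms in both theorems are isomorphisms of vector spaces and involve choices of complements.

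### 1.2. Degree two

Put $L'=[L,L]$ and $L^3=[L',L]$. Then $\mathfrak g'=L'\otimes A^2$ and $[\mathfrak g',\mathfrak g]=L^3\otimes A^3$. The standard exact sequence
$$0\to H_2^{\rm ess}(\mathfrak g)\to H_2(\mathfrak g)\to\Lambda^2(\mathfrak g/\mathfrak g')\to\mathfrak g'/[\mathfrak g',\mathfrak g]\to0$$
defines the essential homology. Its last two terms are explicit, so the problem is to find $H_2^{\rm ess}$.

Let $P=L'\otimes L$ and $R=A^2\otimes A$. For $x,y,z\in L$ and $a,b,c\in A$ put
$$p_1=[y,z]\otimes x,\quad p_2=[z,x]\otimes y,\quad p_3=[x,y]\otimes z,\quad \Sigma p=p_1+p_2+p_3,$$
$$r_1=bc\otimes a,\quad r_2=ca\otimes b,\quad r_3=ab\otimes c,\quad \Sigma r=r_1+r_2+r_3.$$
Define subspaces of $P$ by
$$X_L=\langle\Sigma p\rangle,\qquad Y_L=\langle p_1-p_2\rangle,\qquad S_L=\langle u\otimes u:u\in L'\rangle,\qquad T_L=L'\otimes L'.$$
Define $X_A,Y_A,S_A,T_A\subset R$ in the same way, using the $r_i$ and $A^2$. Let $P_0$ be the kernel of the bracket $P\to L^3$, and set
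$$\mathcal B=P/Y_L,\quad \mathcal J=P_0/X_L,\quad \mathcal C=R/X_A,\quad \mathcal M=R/Y_A,\quad \mathcal M_0=\ker(\mathcal M\to A^3).$$
We write $V/U$ for the cokernel of an evident map $U\to V$. For example, $\mathcal J/S_L=H_2^{\rm ess}(L)$.

A *zigzag* is a finite chain of linear maps with alternating directions. For two zigzags of the same shape put
$$\mathbf X\boxtimes\mathbf Y=\operatorname{coker}\Big(\bigoplus_{i\text{ source}}X_i\otimes Y_i\to\bigoplus_{j\text{ sink}}X_j\otimes Y_j\Big).$$
Every zigzag is a direct sum of interval zigzags, which are $k$ with identity maps on an interval of vertices and zero elsewhere ([Ga]; [RT] in infinite dimension). Let $m_I(\mathbf X)$ be the multiplicity space of the interval zigzag $k_I$. Then
$$\mathbf X\boxtimes\mathbf Y\cong\bigoplus_I m_I(\mathbf X)\otimes(k_I\boxtimes\mathbf Y).\tag{1}$$

**Theorem A.** *For all $k$, $L$ and $A$,*
$$H_2^{\rm ess}(L\otimes A)\cong (L^3\otimes\mathcal M_0)\oplus\Xi,$$
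*where $\Xi$ is as follows. Unlabelled arrows are induced by inclusions.*

*(a) If $\operatorname{char}k\neq2,3$, then*
$$\Xi=(\mathcal B\leftarrow S_L\to\mathcal J)\boxtimes(\mathcal C\leftarrow S_A\to\mathcal M).$$

*(b) If $\operatorname{char}k=2$, let $N=1+\mathrm{flip}$. Let $\mathcal K\subset\mathcal B$ be the image of $\ker(N:T_L\to\mathcal J)$, and $\mathcal Z\subset\mathcal M$ the image of $\ker(N:T_A\to\mathcal C)$. Then $\Xi$ is the direct sum of*
$$(\mathcal B/\mathcal K\leftarrow T_L\xrightarrow{N}\mathcal J)\boxtimes(\mathcal C\xleftarrow{N}T_A\to\mathcal M/\mathcal Z)$$
*and*
$$(T_L\xrightarrow{N}\mathcal K\leftarrow S_L\to\mathcal J/NT_L)\boxtimes(T_A\to\mathcal C/NT_A\leftarrow S_A\to\mathcal Z).$$

*(c) If $\operatorname{char}k=3$, let $Y_0=Y_L\cap P_0$. Then $\Xi$ is the direct sum of $(S_L\to P_0/Y_0)\boxtimes(S_A\to\mathcal M)$ and*
$$(S_L\to\mathcal B\xleftarrow{p_3}L^{\otimes3}\xrightarrow{\Sigma p}Y_0\leftarrow S_L\cap Y_L)\boxtimes(S_A\cap Y_A\to Y_A\xleftarrow{\Sigma r}A^{\otimes3}\xrightarrow{r_3}\mathcal M\leftarrow S_A).$$

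By (1), each case is a finite sum of terms (invariant of $L$) $\otimes$ (invariant of $A$). For instance, with $K_X=S_L\cap X_L$ and $K_Y=S_L\cap Y_L$, case (a) reads
$$\begin{aligned}H_2^{\rm ess}(L\otimes A)\cong{}&L^3\otimes\mathcal M_0\ \oplus\ H_2^{\rm ess}(L)\otimes\mathcal M\ \oplus\ \frac{\mathcal B}{S_L}\otimes\mathcal C\\&\oplus\frac{K_X}{K_X\cap K_Y}\otimes\frac{\mathcal C}{S_A}\ \oplus\ \frac{K_Y}{K_X\cap K_Y}\otimes\frac{\mathcal M}{S_A}\ \oplus\ \frac{S_L}{K_X+K_Y}\otimes\frac{\mathcal C\oplus\mathcal M}{S_A}.\end{aligned}$$

### 1.3. Degree three

Let $A$ be unital, with de Rham complex $(\Omega^\bullet,d)$, and put $H^0_{dR}=\ker(d:A\to\Omega^1)$. We need two more invariants of $A$.

* The Harrison homology $\mathrm{Har}_2(A)$ is the middle homology of the quotient $A^{\otimes4}\to A\otimes S^2A\to A\otimes A$ of the Hochschild complex. It equals $\operatorname{coker}(\Omega^2\to HH_2(A))$, so it vanishes for smooth $A$ by the Hochschild–Kostant–Rosenberg theorem [Lo].
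* $\mathcal V(A)$ is the $\mathfrak S_3$-alternating part of $I^3/I^4$, where $I=\ker(A^{\otimes3}\to A)$. For smooth $A$ it is $S^3_A\Omega^1$ (Lemma 5).

On the Lie side, the chain maps $\omega\otimes y_1\cdots y_p\mapsto\sum_i(\omega\wedge y_i)\otimes y_1\cdots\widehat{y_i}\cdots y_p$ give a complex (compare [K2])
$$H_0(L,S^3L)\xrightarrow{\delta_0}H_1(L,S^2L)\xrightarrow{\delta_1}H_2(L,L)\xrightarrow{\delta_2}H_3(L).\tag2$$
Let $\beta:H_1(L,\Lambda^3L)\to H_1(L,S^2L)$ be induced by $x\wedge y\wedge z\mapsto[x,y]z+[y,z]x+[z,x]y$.

**Theorem B.** *If $\operatorname{char}k\ne2,3$, $L$ is perfect and $A$ is unital, then*
$$\begin{aligned}H_3(L\otimes A)\cong{}&\operatorname{im}\delta_2\otimes A\ \oplus\ \operatorname{im}\delta_1\otimes\Omega^1\ \oplus\ \operatorname{im}\delta_0\otimes\Omega^2\\&\oplus\operatorname{coker}\delta_2\otimes H^0_{dR}\ \oplus\ \frac{\ker\delta_1}{\operatorname{im}\delta_0}\otimes\frac{\Omega^1}{dA}\ \oplus\ \ker\delta_0\otimes\frac{\Omega^2}{d\Omega^1}\\&\oplus H_0(L,S^2L)\otimes\mathrm{Har}_2(A)\ \oplus\ H_1(L,\Lambda^2L)\otimes S^2_A\Omega^1\ \oplus\ \operatorname{coker}\beta\otimes\mathcal V(A).\end{aligned}$$

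In Cathelineau's setting, Whitehead's lemmas leave only three of the nine terms. In §5 we show that the two terms involving symmetric differentials do occur.

## 2. Proof of Theorem A

**Lemma 1.** *(i) In $\mathcal M$, the element $ab\otimes cd$ is symmetric in $a,b,c,d$.*

*(ii) If $\operatorname{char}k\ne2$, then $u\otimes v-v\otimes u\in Y_L$ for all $u,v\in L'$.*

*Proof.* (i) The element is symmetric in $a,b$. It equals $acd\otimes b$, which is symmetric in $a,c,d$.

(ii) In $\mathcal B$, put $g(x,y,z,w)=[[x,y],z]\otimes w=[z,w]\otimes[x,y]$. This is skew in each pair, and its cyclic sum over the first three arguments vanishes. As for the Riemann tensor, add these identities over the four cyclic shifts of $(x,y,z,w)$. The result is $2g(z,x,y,w)=2g(y,w,z,x)$. ∎

Identify $\mathfrak g'\otimes\mathfrak g$ with $P\otimes R$. The kernel $\mathfrak g'\wedge\mathfrak g$ of $\Lambda^2\mathfrak g\to\Lambda^2(\mathfrak g/\mathfrak g')$ is $(P\otimes R)/Q$, where $Q=\langle w\otimes w:w\in\mathfrak g'\rangle$. Thus $Q$ is spanned by $S_L\otimes S_A$ and the elements
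$$p\otimes r+\tilde p\otimes\tilde r\qquad(p\in T_L,\ r\in T_A),\tag3$$
where a tilde denotes the flip. The boundaries are the image of $J=\langle\sum_ip_i\otimes r_i\rangle$. So $H_2^{\rm ess}$ is the kernel of the bracket on $(P\otimes R)/(J+Q)$.

We first symmetrize, as in [Z3]. Interchanging $a$ and $b$ in $\sum p_i\otimes r_i$ and subtracting gives $(p_1-p_2)\otimes(r_1-r_2)$. Summing over cyclic permutations of $a,b,c$ gives $\Sigma p\otimes\Sigma r$. Hence
$$J\supset X_L\otimes X_A+Y_L\otimes Y_A.\tag4$$
If $\operatorname{char}k\neq2$, split $p$ and $r$ in (3) into symmetric and skew parts. Lemma 1 gives
$$Q\equiv S_L\otimes S_A\pmod{Y_L\otimes Y_A}.\tag5$$

**Characteristic different from 3.** The identity
$$3\sum_ip_i\otimes r_i=\Sigma p\otimes\Sigma r+\sum_{i<j}(p_i-p_j)\otimes(r_i-r_j)$$
shows that (4) is an equality. Also $P=X_L+Y_L$ and $R=X_A+Y_A$. Choose complements of $X\cap Y$ in $X$ and in $Y$, in each factor. This shows that the natural projections give an isomorphism
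$$(P\otimes R)/J\cong(\mathcal B\otimes\mathcal C)\oplus\big((P/X_L)\otimes\mathcal M\big).$$
The bracket factors through the second projection. Splitting $P/X_L\cong\mathcal J\oplus L^3$, we find that its kernel is
$$(\mathcal B\otimes\mathcal C)\oplus(\mathcal J\otimes\mathcal M)\oplus(L^3\otimes\mathcal M_0).$$
Since $r=\tilde r$ in $\mathcal M$, the image of $Q$ lies in the first two summands. With (5), this proves (a).

Now let $\operatorname{char}k=2$. The image of (3) in these two summands is
$$(p\otimes Nr+Np\otimes\tilde r,\ \ Np\otimes r).$$
For $a,b,c,d\in A$ write $\omega_a=bcd\otimes a\in\mathcal C$, and similarly $\omega_b,\omega_c,\omega_d$. The defining relation of $\mathcal C$ gives $ab\otimes cd=\omega_a+\omega_b$. So $N(ab\otimes cd)$ is symmetric in $a,b,c,d$.

Add the relations for $r=cd\otimes ab$ and $r=bd\otimes ac$. By this symmetry and Lemma 1(i), the sum is
$$(Np\otimes(\omega_b+\omega_c),0)=(Np\otimes(bc\otimes ad),0).$$
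Therefore the image of $Q$ is spanned by three families:

1. the elements $(p\otimes Nr,\ Np\otimes r)$;
2. the elements $(Np\otimes r,\ 0)$;
3. the diagonal image of $S_L\otimes S_A$.

Let $W$ be the quotient by the first family. By the definition of $\mathcal K$ and $\mathcal Z$, there is a natural map
$$\mathcal K\otimes(\mathcal C/NT_A)\ \oplus\ (\mathcal J/NT_L)\otimes\mathcal Z\longrightarrow W.$$
It is injective, because its composite with $W\to\mathcal B\otimes(\mathcal C/NT_A)\oplus(\mathcal J/NT_L)\otimes\mathcal M$ is injective. Its cokernel is the first product in (b).

Since $N^2=0$ and $N$ kills $S_L$ and $S_A$, families 2 and 3 lie in its image. Dividing that image by them gives the second product. This proves (b).

**Characteristic 3.** Now $X_L\subset Y_0$ and $X_A\subset Y_A$. Expanding $\sum(p_i-p_3)\otimes(r_i-r_3)$ gives
$$\sum_ip_i\otimes r_i\equiv p_3\otimes\Sigma r+\Sigma p\otimes r_3\pmod{Y_L\otimes Y_A}.\tag6$$
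Choose a splitting $P=Y_L\oplus\mathcal B$ compatible with the flag $S_L\subset P_0$, and a splitting $R=Y_A\oplus\mathcal M$ compatible with $S_A$. Then
$$(P\otimes R)/(Y_L\otimes Y_A)=(\mathcal B\otimes Y_A)\oplus(P\otimes\mathcal M).$$
The kernel of the bracket on this space is
$$(\mathcal B\otimes Y_A)\oplus(Y_0\otimes\mathcal M)\oplus\big((P_0/Y_0)\otimes\mathcal M\big)\oplus(L^3\otimes\mathcal M_0).$$
The relations (6) lie in the first two summands. By (5) and the choice of splittings, the remaining relations are the images of
$$S_L\otimes(S_A\cap Y_A),\qquad(S_L\cap Y_L)\otimes S_A,\qquad S_L\otimes S_A$$
in the first, second and third summand respectively. This is (c). ∎

## 3. Functors of commutative algebras

In §§3–4, $\operatorname{char}k\neq2,3$ and $A$ is unital. All spaces in Theorem B commute with field extension, so we may assume that $k$ is algebraically closed. The groups $\mathfrak S_n$, $n\le4$, have order prime to the characteristic. Hence Schur functors $S_\lambda$ of degree at most 4 behave as in characteristic 0.

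We will regard the Chevalley–Eilenberg complex as a complex of projective functors of $A$ and cancel its contractible summands. In characteristic 0, the relevant projectives are those of the category of finite sets, described by Powell [P]; see also Ringel [R]. We prove what we need directly.

Work in the abelian category of functors of $A$ that are subquotients of direct sums of tensor powers $A^{\otimes m}$. Evaluation at $\tau_1\otimes\dots\otimes\tau_n$ identifies $\operatorname{Hom}(A^{\otimes n},F)$ with the part of $F(k[\tau_1,\dots,\tau_n])$ of multidegree $(1,\dots,1)$. The inverse is given by substitution. This weight space is exact in $F$ and commutes with direct sums, so $A^{\otimes n}$ is projective.

Write $a^{(j)}\in A^{\otimes m}$ for $a$ placed in the $j$-th factor. Then $\operatorname{Hom}(A^{\otimes n},A^{\otimes m})=(k^m)^{\otimes n}$, where $\xi_1\otimes\dots\otimes\xi_n$ acts by
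$$a_1\otimes\dots\otimes a_n\mapsto\prod_i\sum_j\xi_{ij}a_i^{(j)}.$$
Let $\bar A=A/k1$, and let $E_m\subset k^m$ be the sum-zero subspace. Setting $a_i=1$ applies the coordinate sum to the $i$-th factor. Hence
$$\operatorname{Hom}(\Lambda^nA,A^{\otimes m})=\Lambda^n(k^m),\qquad\operatorname{Hom}(S_\lambda\bar A,A^{\otimes m})=S_\lambda E_m.\tag7$$

For $1\le|\lambda|\le4$ define the *standard functors* by $\Pi_{1^n}=\Lambda^nA$, and $\Pi_\lambda=S_\lambda\bar A$ if $\lambda$ is not a column.

**Lemma 2.** *The $\Pi_\lambda$ are projective, pairwise non-isomorphic, and have endomorphism ring $k$. For $1\le n\le4$, every direct summand of $A^{\otimes n}$ is a direct sum of $\Pi_\lambda$ with $|\lambda|\le n$.*

*Proof.* The functor $\Lambda^nA$ is a summand of $A^{\otimes n}$. For $n\ge2$, the expression
$$(a_1^{(1)}-a_1^{(2)})\prod_{i\ge2}(a_i^{(i)}-a_i^{(1)})$$
defines a map $\bar A^{\otimes n}\to A^{\otimes n}$. Its composite with the projection to $\bar A^{\otimes n}$ is $1+(12)$. So $S^2\bar A\otimes\bar A^{\otimes(n-2)}$ is projective, and it has every non-column $S_\lambda\bar A$ of degree $n$ as a summand.

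The endomorphism rings follow from (7) and $\operatorname{End}(\bar A^{\otimes n})=k\mathfrak S_n$. Evaluation on square-zero algebras $k\oplus V$ distinguishes the $\Pi_\lambda$.

Finally, $\bar A^{\otimes n}$ is a quotient of a sum of standard functors of degree $n$. The kernel of $A^{\otimes n}\to\bar A^{\otimes n}$ is a quotient of $n$ copies of $A^{\otimes(n-1)}$. By induction from $A=\Pi_1$, the functor $A^{\otimes n}$ is a quotient, hence a summand, of a finite sum of standard functors of degree at most $n$. Apply Krull–Schmidt. ∎

**Lemma 3.** *Let $\Pi$ be one of $A,\Lambda^2A,\Lambda^3A,S^2\bar A,S^3\bar A$. Up to scalars, the nonzero morphisms to $\Pi$ from other standard functors are exactly*
$$A\xrightarrow{e_1}\Lambda^2A\xrightarrow{e_2}\Lambda^3A,\qquad S^3\bar A\xrightarrow{t}\Lambda^2A,\qquad S^3\bar A\xrightarrow{e_2t}\Lambda^3A,$$
$$S_{22}\bar A\xrightarrow{u}S^3\bar A,\qquad S_{31}\bar A\xrightarrow{v}\Lambda^3A,\qquad S^4\bar A\xrightarrow{w}S^2\bar A.$$
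*Here $e_i=1\wedge(-)$ and $t(\bar a\cdot\bar a\cdot\bar a)=1\wedge a^3-3a\wedge a^2$. In particular, $e_2e_1=0$ and $tu=0$.*

*Proof.* By (7), the $\mathfrak S_m$-modules $\operatorname{Hom}(\Pi_\lambda,A^{\otimes m})$ are as follows, where $\varepsilon$ is the sign and $E=E_3$.

| $\lambda$ | $m=1$ | $m=2$ | $m=3$ |
|---|---|---|---|
| $1$ | $1$ | $1+\varepsilon$ | $1+E$ |
| $11$ | 0 | $\varepsilon$ | $\varepsilon+E$ |
| $111$ | 0 | 0 | $\varepsilon$ |
| $2$ | 0 | $1$ | $1+E$ |
| $3$ | 0 | $\varepsilon$ | $1+\varepsilon+E$ |
| $21$ | 0 | 0 | $E$ |
| $4$ | 0 | $1$ | $1+2E$ |
| $31$ | 0 | 0 | $\varepsilon+E$ |
| $22$ | 0 | 0 | $1$ |
| $211,\ 1111$ | 0 | 0 | 0 |

The sign components give the maps to $\Lambda^mA$, and the invariants give the maps to $S^mA$. For $m=2,3$, projectivity gives $S^mA\cong S^{m-1}A\oplus S^m\bar A$. The list follows. ∎

**Lemma 4.** *There are natural isomorphisms*
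$$\operatorname{coker}t\cong\Omega^1,\quad\operatorname{coker}w\cong S^2_A\Omega^1,\quad\frac{\Lambda^3A}{\operatorname{im}v+\operatorname{im}e_2t}\cong\Omega^2,\quad\frac{\ker t}{\operatorname{im}u}\cong\mathrm{Har}_2(A).$$
*The images of $e_1$ in $\Omega^1$ and of $e_2$ in $\Omega^2$ are $dA$ and $d\Omega^1$.*

The first isomorphism is also [NW, Lemma 1.1].

*Proof.* Define
$$\phi_1(a\wedge b)=a\,db-b\,da,\qquad\psi(\bar a\cdot\bar b)=da\cdot db,\qquad\phi_2(a\wedge b\wedge c)=\textstyle\sum_{\rm cyc}a\,db\wedge dc.$$
These maps are surjective, because
$$2a\,db=\phi_1(a\wedge b+1\wedge ab),$$
$$2c\,da\cdot db=d(ca)\cdot db+d(cb)\cdot da-d(ab)\cdot dc,$$
$$3a\,db\wedge dc=\phi_2(a\wedge b\wedge c+1\wedge ab\wedge c+1\wedge b\wedge ac).$$

Let $\operatorname{tr}F$ be the sum of the images of all maps from standard functors to $F$. This operation commutes with direct sums. Each of $\Omega^1,S^2_A\Omega^1,\Omega^2$ is a quotient of $A^{\otimes2}$ or $A^{\otimes3}$ by relations multilinear in at most four variables. By Schanuel's lemma, the kernel $K$ of each of $\phi_1,\psi,\phi_2$ therefore satisfies $K=\operatorname{tr}K$. So $K$ is the sum of the images of those maps of Lemma 3 that land in it.

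Any map $\bar A^{\otimes n}\to(\Omega^1)^{\otimes_Ar}$ with $n>r$ is zero. Indeed, every monomial of the corresponding multilinear element has an undifferentiated variable, and setting that variable to 1 shows that its coefficient vanishes. Thus $\phi_1t$, $\psi w$, $\phi_2v$ and $\phi_2e_2t$ vanish. On the other hand, $\phi_1e_1(a)=da$ and $\phi_2e_2(a\wedge b)=da\wedge db$. This proves everything except the last isomorphism.

Now compare the two projective presentations $S^3\bar A\to\Lambda^2A$ and $A\otimes S^2A\to A\otimes A$ of $\Omega^1$. Call their kernels $K$ and $K'$. The two-step Schanuel lemma gives $K/\operatorname{tr}K\cong K'/\operatorname{tr}K'$.

By Lemma 3, $\operatorname{tr}K=\operatorname{im}u$. Since $\mathrm{Har}_2$ vanishes on polynomial algebras, it receives no nonzero map from a standard functor. Hence $\operatorname{tr}K'$ is exactly the image of the differential from $A^{\otimes4}$. ∎

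Let $\operatorname{Alt}$ be the projector of $A^{\otimes3}$ onto $\Lambda^3A$, and put $\widetilde\Omega^2=\operatorname{coker}v$.

**Lemma 5.** *We have $\operatorname{im}v=\operatorname{Alt}(I^4)$ and $\ker\phi_2=\operatorname{Alt}(I^3)$. Hence*
$$0\to\mathcal V(A)\to\widetilde\Omega^2\to\Omega^2\to0$$
*is exact. For smooth $A$, $\mathcal V(A)\cong S^3_A\Omega^1$.*

*Proof.* Let $D$ be the span of all $a^{(i)}-a^{(j)}$. It generates the ideal $I$. By (7), $\operatorname{Alt}(D^n)$ is the sum of the images of all maps $\bar A^{\otimes n}\to\Lambda^3A$. So $\operatorname{im}v=\operatorname{Alt}(D^4)$, and Lemma 4 gives $\ker\phi_2\subset\operatorname{Alt}(I^3)$.

For the reverse inclusion, consider the algebra map
$$A^{\otimes3}\to(A\oplus\Omega^1)\otimes_A(A\oplus\Omega^1),\qquad a\otimes b\otimes c\mapsto a(b+db)\otimes(c+dc).$$
It sends $I$ into an ideal with cube zero, and $\phi_2$ factors through it.

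It remains to show that $\operatorname{Alt}(I^4)\subset\operatorname{im}v$. Fix a primitive cube root of unity $\zeta$ and put
$$\sigma_a=\tfrac13\sum_ja^{(j)},\qquad x_a=\tfrac13\sum_j\zeta^ja^{(j)},\qquad y_a=\tfrac13\sum_j\zeta^{-j}a^{(j)}.$$
These elements generate $A^{\otimes3}$, the $x_a$ and $y_a$ span $D$, and
$$x_{ab}=\sigma_ax_b+\sigma_bx_a+y_ay_b,\qquad y_{ab}=\sigma_ay_b+\sigma_by_a+x_ax_b.\tag8$$
The projector Alt commutes with multiplication by $\sigma_a$ and changes sign under $x\leftrightarrow y$. Considering the action of a 3-cycle, we see that it kills all quartic monomials in $x,y$ except those of type $xxyy$.

Take $a_1,\dots,a_5\in A$, and abbreviate $x_{a_i}$ to $x_i$, and so on. Put
$$s=\operatorname{Alt}(\sigma_1x_2x_3y_4y_5),\qquad z_i=\operatorname{Alt}\Big(x_i\prod_{j\ne i}y_j\Big).$$
Expand $(x_{a_1a_2}x_3+x_{a_1a_3}x_2-x_{a_2a_3}x_1)y_4y_5$ by (8). This gives
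$$2s+z_2+z_3-z_1\equiv0\pmod{\operatorname{im}v}.$$
Interchanging $(2,3)$ with $(4,5)$ gives $-2s+z_4+z_5-z_1\equiv0$. Thus $\sum z_j\equiv3z_1$, and by symmetry $\sum z_j\equiv3z_i$ for each $i$. Summing over $i$ gives $2\sum z_j\equiv0$. Hence all $z_i\equiv0$ and $s\equiv0$.

So $\operatorname{im}v$ is stable under multiplication by every $\sigma_a$. A monomial of degree $n\ge5$ in $x,y$ contains $xx$ or $yy$, so by (8) it lies in $D^{n-1}+\sigma_AD^{n-1}$. The inclusion follows by induction.

For smooth $A$ we have $I^3/I^4=S^3_A(\Omega^1\otimes E)$. By Cauchy's formula and the table, its alternating part is $S^3_A\Omega^1$. ∎

## 4. Proof of Theorem B

**Lemma 6.** *If $L$ is perfect, then $H_0(L,S_{21}L)=0$.*

*Proof.* Let $f(x,y,z)$ be an invariant trilinear form that is skew in $x,y$ and has zero cyclic sum. We must show that $f=0$.

We have $f(x,y,z)=f(x,z,y)-f(y,z,x)$. Apply this to the last term of
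$$f([w,x],y,z)+f(x,[w,y],z)+f(x,y,[w,z])=0.$$
It follows that
$$G_w=f(x,[w,y],z)+f(x,[w,z],y)$$
is symmetric in $x,y$, and hence in $x,y,z$. Define $G_x,G_y,G_z$ by permuting the four letters.

Skew-symmetry of the bracket gives $G_w+G_y+G_z=0$, and likewise for any three of the four. So all four are equal, and therefore zero.

Thus $f(x,-,-)$ vanishes on $Y_L$. By Lemma 1(ii), it is symmetric. A trilinear form that is skew in its first two arguments and symmetric in its last two is zero. ∎

### Step 1: a minimal complex

For $1\le n\le4$ let $C_n=\Lambda^n(L\otimes A)$. By Cauchy's formula and Lemma 2, $C_n$ is a direct sum of standard functors of degree at most $n$.

The component of the differential between copies of the same $\Pi_\lambda$ is a linear map of multiplicity spaces. Cancel a complement of its kernel against its image by Gaussian elimination. This does not change the corresponding components for $\mu\ne\lambda$, because every composite $\Pi_\mu\to\Pi_\lambda\to\Pi_\mu$ vanishes.

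After finitely many cancellations we obtain a naturally homotopy equivalent complex
$$M_4\to M_3\to M_2\to M_1,\qquad M_n=\bigoplus_{|\lambda|\le n}U^n_\lambda\otimes\Pi_\lambda,$$
with no components $\Pi_\lambda\to\Pi_\lambda$. The spaces $U_\lambda^n$ depend only on $L$.

Evaluate at $A=k\oplus V$, with $V^2=0$ and $\dim V=4$, and compare the $GL(V)$-isotypic components of the two complexes. For non-column $\lambda$, with transpose $\lambda'$, and for $n\le3$, this gives
$$U^n_\lambda\cong H_{n-|\lambda|}(L,S_{\lambda'}L).$$
In particular $U^3_2\cong H_1(L,\Lambda^2L)$, and $U^3_{21}=0$ by Lemma 6.

Lemma 3 now determines the shape of the differentials. The map $M_2\to M_1$ is zero. The map $M_3\to M_2$ has components $\alpha\otimes e_1$ and $\gamma\otimes t$. The map $M_4\to M_3$ has components
$$f_1\otimes e_1,\quad f_2\otimes e_2,\quad f_t\otimes t,\quad g\otimes e_2t,\quad f_u\otimes u,\quad f_v\otimes v,\quad f_w\otimes w.$$
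In each case the first factor is a linear map of multiplicity spaces.

### Step 2: $\gamma$ is bijective and $f_t,f_u,f_v,f_w$ are surjective

Take $A=k^5$. Since $H_1(L)=0$, the Künneth theorem for direct sums shows that the five characters of $A$ induce an isomorphism $H_n(L\otimes A)\cong H_n(L)^5$ for $n=2,3$. All standard functors except $\Pi_1$ vanish at $k$. Hence, for this $A$, every cycle in $M_2$ or $M_3$ with zero $\Pi_1$-component is a boundary.

Consider the projections of $M_2$ or $M_3$ onto
$$\operatorname{coker}\gamma\otimes\Lambda^2\bar A,\quad\operatorname{coker}f_t\otimes\Lambda^2\bar A,\quad\operatorname{coker}f_v\otimes\Lambda^3\bar A,\quad\operatorname{coker}f_w\otimes S^2\bar A.$$
They kill boundaries, and they are surjective on the cycles just described. So these four cokernels vanish.

For this $A$, the map $t$ is surjective because $\Omega^1=0$. Its source and target have dimensions 20 and 10, so $t\neq0$ and $\ker t\neq0$.

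The cycles $U^3_3\otimes\ker t$ are boundaries, so $f_u$ is surjective. The cycles $\ker\gamma\otimes S^3\bar A$ are boundaries, so they lie in $U_3^3\otimes\operatorname{im}u\subset U_3^3\otimes\ker t$. Hence $\ker\gamma=0$.

### Step 3: the homology

The shape of the differentials gives a natural decomposition $H_3=F_1\oplus F_2\oplus F_3$. The summands come from $\{\Pi_1,\Pi_3\}$, $\{\Pi_2\}$ and $\{\Pi_{11},\Pi_{111}\}$ respectively.

By Step 2 and Lemma 4,
$$F_2\cong H_1(L,\Lambda^2L)\otimes S^2_A\Omega^1.\tag9$$

Next, $F_1$ is the kernel of
$$(\alpha\otimes e_1,\ 1\otimes t):\ U^3_1\otimes A\ \oplus\ U^2_{11}\otimes\operatorname{coker}u\longrightarrow U^2_{11}\otimes\Lambda^2A.$$
Its projection to the first summand has image $\ker(\alpha\otimes d)$ and kernel $U^2_{11}\otimes\mathrm{Har}_2(A)$. As vector spaces, therefore,
$$F_1\cong\ker\alpha\otimes A\ \oplus\ \operatorname{im}\alpha\otimes H^0_{dR}\ \oplus\ U^2_{11}\otimes\mathrm{Har}_2(A).\tag{10}$$

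For $F_3$, choose a section $s$ of $f_t$ and apply the automorphism $1-gs\otimes e_2$ of $M_3$. This replaces $g$ by $g-gsf_t$. It changes no other component, since $e_2e_1=0$. So we may assume $gs=0$.

The boundaries coming from $U_3^4\otimes S^3\bar A$ then form the direct sum of $U^3_{11}\otimes\operatorname{im}t$ and $\operatorname{im}g\otimes\operatorname{im}e_2t$. Put $G=\operatorname{im}f_2+\operatorname{im}g\subset U^3_{111}$. Lemma 4 gives an isomorphism of functors
$$F_3\cong\operatorname{coker}f_1\otimes\Omega^1\oplus\operatorname{im}f_1\otimes\frac{\Omega^1}{dA}\oplus\operatorname{im}f_2\otimes\frac{\Omega^2}{d\Omega^1}\oplus\frac G{\operatorname{im}f_2}\otimes\Omega^2\oplus\frac{U^3_{111}}G\otimes\widetilde\Omega^2.\tag{11}$$

### Step 4: identifying the multiplicities

The space $\operatorname{Hom}(\Lambda^pA,C_n)$ consists of the multilinear elements of $\Lambda^n(L\otimes k[\tau_1,\dots,\tau_p])$ that are alternating in the $\tau_i$. Terms with two variables in the same factor disappear under alternation. Hence this space is $\Lambda^{n-p}L\otimes S^pL$, through
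$$\omega\otimes y_1\cdots y_p\mapsto\sum_{\pi\in\mathfrak S_p}\operatorname{sgn}(\pi)\,\omega\wedge y_1\tau_{\pi(1)}\wedge\dots\wedge y_p\tau_{\pi(p)}.$$
The differential becomes that of $C_{*-p}(L,S^pL)$. Precomposition with $1\wedge(-)$ becomes the chain map defining (2).

By projectivity, (2) is therefore the complex
$$\operatorname{Hom}(\Lambda^3A,F)\to\operatorname{Hom}(\Lambda^2A,F)\to\operatorname{Hom}(A,F)\to F(k)$$
for $F=H_3$. Lemmas 3 and 4 compute this complex on each summand:

| $F$ | complex |
|---|---|
| $F_1$ | $0\to0\to\ker\alpha\hookrightarrow U^3_1$ |
| $F_2$ | zero |
| $\Omega^1$ | $0\to k\xrightarrow{\sim}k\to0$ |
| $\Omega^1/dA$ | $0\to k\to0\to0$ |
| $\Omega^2$ and $\widetilde\Omega^2$ | $k\xrightarrow{\sim}k\to0\to0$ |
| $\Omega^2/d\Omega^1$ | $k\to0\to0\to0$ |

We read off
$$\begin{gathered}\ker\alpha\cong\operatorname{im}\delta_2,\qquad\operatorname{coker}f_1\cong\operatorname{im}\delta_1,\qquad\operatorname{coker}f_2\cong\operatorname{im}\delta_0,\\\operatorname{im}\alpha\cong\operatorname{coker}\delta_2,\qquad\operatorname{im}f_1\cong\ker\delta_1/\operatorname{im}\delta_0,\qquad\operatorname{im}f_2\cong\ker\delta_0.\end{gathered}\tag{12}$$
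Computing $\operatorname{Hom}(\Lambda^2A,H_2)$ from both $M_*$ and $C_*$ also gives
$$U^2_{11}\cong H_0(L,S^2L).\tag{13}$$

It remains to find $U^3_{111}/G$. Consider
$$t^*:\operatorname{Hom}(\Lambda^2A,H_3)\to\operatorname{Hom}(S^3\bar A,H_3).$$
By Lemma 4, it vanishes on every summand in the table except $\widetilde\Omega^2$. There it is injective, because $1\wedge\tau\wedge\tau^2\notin I^4$ for $A=k[\tau]$. Hence $\operatorname{im}t^*\cong U^3_{111}/G$.

We now compute $t^*$ on chains. Take the part of $C_*(L\otimes k[\tau])$ of $\tau$-degree 3. Let $Q_*$ be its quotient by the subcomplex spanned by
$$\omega\wedge x\tau^3\quad\text{and}\quad\omega\wedge(x\tau\wedge y\tau^2-y\tau\wedge x\tau^2)\qquad(\omega\in\Lambda L).$$
There is an exact sequence of complexes
$$0\to C_{*-2}(L,S^2L)\xrightarrow{\iota}Q_*\to C_{*-3}(L,\Lambda^3L)\to0.$$
Here $\iota(\omega\otimes xy)=\omega\wedge x\tau\wedge y\tau^2$, and the connecting map into degree 3 is $\pm\beta$.

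We claim that evaluation at $\bar\tau\cdot\bar\tau\cdot\bar\tau$ is an isomorphism $\operatorname{Hom}(S^3\bar A,C_n)\to Q_n$ for $n\le4$. By (7), it is obtained by applying $(L^{\otimes n}\otimes\varepsilon\otimes-)_{\mathfrak S_n}$ to
$$S^3E_n\to k[\tau_1,\dots,\tau_n]_3\big/\langle\tau_i^3,\ \tau_i^2\tau_j+\tau_i\tau_j^2\rangle.$$
Both sides have dimension $\binom{n+1}3$. An element of the kernel has the form
$$\sum_i c_i\tau_i^3+\sum_{i<j}c_{ij}(\tau_i^2\tau_j+\tau_i\tau_j^2)$$
and is killed by $\sum\partial/\partial\tau_i$. This forces $4c_{ij}=0$, and then $3c_i=0$. The claim follows.

By the formula for $t$, this isomorphism turns $t^*$ into $-6\iota$. The long exact sequence gives
$$U^3_{111}/G\cong\operatorname{coker}\beta.\tag{14}$$

Finally, $\widetilde\Omega^2\cong\Omega^2\oplus\mathcal V(A)$ as vector spaces by Lemma 5. Substituting (12)–(14) into (9)–(11) proves Theorem B. ∎

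## 5. Two consequences

**Corollary 7.** *Let $\operatorname{char}k=2$ and let $A$ be unital. Write $HC_1=\Omega^1/dA$. Then $H_2^{\rm ess}(L\otimes A)$ is a direct sum of copies of*
$$\Omega^1,\quad dA,\quad HC_1,\quad H^0_{dR},\quad\frac{HC_1}{\langle a\,da\rangle},\quad\frac{H^0_{dR}}{\langle a^2\rangle},\quad\frac{HC_1\oplus H^0_{dR}}{\langle(a\,da,\,a^2)\rangle},$$
*with multiplicities depending only on $L$.*

*Proof.* Here $\mathcal M=A$ and $\mathcal M_0=0$. The map $\mathcal C\to\Omega^1$, $a\otimes b\mapsto b\,da$, is well defined, since $\Sigma r\mapsto2d(abc)=0$.

In $\mathcal C$ we have $a\otimes b+b\otimes a=ab\otimes1$. This gives the Leibniz rule $ab\otimes c=a\otimes bc+b\otimes ac$, so the map is an isomorphism.

Under it, $N(a\otimes b)=d(ab)$, and so $\mathcal Z=H^0_{dR}$. The element $a\otimes a$ maps to $(a\,da,a^2)$ in $\mathcal C\oplus\mathcal M$. Now apply (1) to Theorem A(b). ∎

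**Proposition 8.** *Over $\mathbb C$, each of the last two terms of Theorem B occurs for a finite-dimensional perfect Lie algebra.*

*Proof.* Let $\mathfrak s$ be simple. Let $V\subset(\mathfrak s\otimes\mathfrak s)^*$ be an irreducible submodule that is neither trivial nor adjoint. Then $L=\mathfrak s\ltimes V$, with $V$ abelian, is perfect.

The inclusion of $V$, extended by zero on $\mathfrak s$, is a 1-cocycle $c:L\to(L\otimes L)^*$. A primitive of $c$ would be an $\mathfrak s$-invariant bilinear form. Such a form vanishes on $V\otimes\mathfrak s$ and $\mathfrak s\otimes V$, which would force $c=0$. So $[c]\ne0$.

Take $\mathfrak s=\mathfrak{sl}_3$ and a ten-dimensional $V\subset\Lambda^2\mathfrak s^*$. Then $H_1(L,\Lambda^2L)\ne0$.

Take $\mathfrak s=\mathfrak{sl}_2$ and the five-dimensional $V\subset S^2\mathfrak s^*$. The image of $\Lambda^3\mathfrak s$ in $S^2\mathfrak s$ is a trivial module, so $V$ annihilates it. Hence $[c]$ is a nonzero functional on $\operatorname{coker}\beta$. ∎
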